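\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{latexsym,amsfonts,amsmath}

\newtheorem{condition}{Condition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\pf}{\par\noindent\textit{Proof.} }
\newcommand{\epf}{$\hfill\Box$\bigskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{On a spectral criterion for the nonexplosion of Markov pure jump processes with polynomial drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\par\noindent{\bf Abstract:}
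We determine which systems of polynomial drift inequalities, built from finitely many jump vectors and monomial rate bounds, force a nonhomogeneous Markov pure jump process in a Borel space to be nonexplosive. The answer depends on one number $\omega$, the spectral radius of an explicit piecewise linear map: nonexplosion is guaranteed if and only if $\omega\le 1$. In particular, this characterizes the reaction networks, of any dimension and order, that are nonexplosive for all kinetics bounded by mass action. Each such network has a drift function in closed form. The same map gives necessary and sufficient conditions for polynomial moment bounds and for stability under deaths of a given order. In contrast, nonexplosion for prescribed rate constants is undecidable already for quadratic rates.
\bigskip

\par\noindent{\bf Keywords:} Drift condition. Dynkin's formula. Nonexplosion. Nonhomogeneous Markov pure jump process. Stochastic reaction network
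\bigskip

\par\noindent{\bf AMS 2020 subject classification:} 60J27. 60J76. 92C42. 47H07

\section{Introduction}

This paper concerns the explosion of Markov pure jump processes with several interacting components and rates of polynomial growth. Such processes describe chemical reactions, populations and finite particle systems. Often one knows the possible jumps and the order of each rate, while the coefficients depend on time, on the state or on a control.

For a pure birth process the answer is classical: all rates bounded by a multiple of $(1+x)^y$ give nonexplosion if and only if $y\le1$. For general processes the main tool is the drift condition of Chen \cite{Chen04,Chen15}. Spieksma \cite{Spieksma} proved that it is necessary on denumerable spaces. Zhang \cite{Zhang} gave a version for nonhomogeneous processes in Borel spaces, proved its necessity under local compactness and Feller assumptions, and related nonexplosion to Dynkin's formula. The aim stated in \cite{Zhang} is a condition that is both sharp and usable. The converse theorems assert that a drift function exists, but they do not say how to find one from the rates, or how to see that there is none.

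For polynomial rates, Xu, Hansen and Wiuf \cite{XHW} gave a complete classification in dimension one. In higher dimensions, the checkable conditions for general networks known to us rest on linear drift functions; see Engblom \cite{Engblom}, Rathinam \cite{Rathinam}, Gupta, Briat and Khammash \cite{GBK}, and Xu \cite{Xu}. These conditions are not necessary. Nonexplosion is also known for complex balanced networks \cite{ACKK} and, recently, for weakly reversible ones \cite{CC}. These two results use lower bounds on the rates and are complementary to ours. On the deterministic side, Joshi and Craciun \cite{JC} characterized blow-up for the special class of hyperchains.

The main contribution of the present paper is a multidimensional counterpart of the test $y\le 1$. To any finite family of jump vectors and monomial rate bounds we attach a number $\omega$, its \emph{effective order}, and prove the following.
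\begin{itemize}
\item[(a)] The corresponding system of drift inequalities implies nonexplosion, for all nonhomogeneous processes in all Borel spaces, if and only if $\omega\le1$. If $\omega>1$, there is already an explosive homogeneous chain on $\Z_+^d$ with the given jumps and rate bounds. If $\omega\le1$, all such chains share a drift function built from $d$ linear forms by powers, sums and logarithms. Which case holds can be decided by linear programming (Theorem \ref{main}, Corollary \ref{np}).
\item[(b)] Moments are polynomially bounded in the initial state, for all such chains, if and only if the drift function can be built without logarithms. Dynkin's formula then applies to all polynomials (Theorem \ref{mom}).
\item[(c)] Deaths of order $m\ge1$ keep the moments of all such chains bounded in time if and only if $\omega<m$ (Theorem \ref{death}).
\end{itemize}
These statements are exact for the class of all processes obeying the given bounds. When $\omega>1$, an individual process in the class may still be nonexplosive. A restriction of this kind is unavoidable: by Theorem \ref{undec}, no algorithm decides the nonexplosion of an individual mass-action process, even of second order.

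Some ingredients come from elsewhere. Lemma \ref{cw} is Nussbaum's nonlinear Collatz--Wielandt principle \cite{Nussbaum}. Maps of the max--min type used here occur in mean payoff and entropy games \cite{AGG,Asarin}. Farkas' lemma is used in \cite{Rathinam} to identify bounded species, and in \cite{Brazdil,Zuleger} to bound the running time of vector addition systems. The passage to a homogeneous process in the appendix is the occupation measure argument from Markov decision processes. To our knowledge, the map $T$ below, the effective order and the resulting criteria are new.

Section \ref{sec:def} contains the definitions. The criterion for nonexplosion is proved in Section \ref{sec:exp}. Moments and Dynkin's formula are treated in Section \ref{sec:mom}, and prescribed rate constants in Section \ref{sec:und}. Section \ref{sec:con} concludes. Auxiliary statements are proved in the appendix.

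\section{Definitions, notations and basic facts}\label{sec:def}

Inequalities between vectors are coordinatewise, $e_i$ is the $i$th unit vector, $\one=\sum_ie_i$, and $|x|=\sum_i|x_i|$. For $x,y\in[0,\infty)^d$ put
\[
\br{x}^y:=\prod_{j=1}^d(1+x_j)^{y_j}.
\]
The constants $c,C>0$ may change from line to line.

Let $q(dz|x,t)$ be a conservative stable $Q$-function on a Borel space $S$, as in \cite{FMS,Zhang}. Thus $q$ is a measurable signed kernel, nonnegative off $\{x\}$, with $q(S|x,t)=0$, and $q_x(t):=-q(\{x\}|x,t)$ is bounded in $t$ for each $x$. Let $(X_t)$ be the minimal process and $t_\infty$ the limit of its jump times. The process is \emph{nonexplosive} if $\PP_x(t_\infty=\infty)=1$ for all $x$. Write $\cL_tg(x):=\int_Sg(z)q(dz|x,t)$.

The process cannot explode within a set on which $q_x(t)$ is bounded. If $g\ge0$ and both $g$ and $\cL_tg$ are bounded above on such a set, then Dynkin's formula holds for $g$ at bounded stopping times up to the exit time from the set.

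\begin{proposition}\label{drift}
Let $S=\Z_+^d$, let $V\ge0$ tend to infinity as $|x|\to\infty$, and suppose that $\cL_tV\le\theta V+C$ for all $t$, where $\theta$ is real. Then the process is nonexplosive, and
$\E_x[V(X_t)]\le e^{\theta t}V(x)+C\int_0^te^{\theta u}du$.
\end{proposition}
\pf For nonexplosion see Theorem 3.2(a) and Condition 3.4 of \cite{Zhang}. For the bound, stop $e^{-\theta t}V(X_t)$ on leaving a finite set, and use Dynkin's formula and Fatou's lemma. \epf

\begin{definition}
A \emph{scheme} is a finite family $(\zeta_r,y_r)_{r\in R}$ with $\zeta_r\in\Z^d\setminus\{0\}$ and $y_r\in[0,\infty)^d$. The elements of $R$ are called \emph{reactions}. A \emph{kinetics} is a family of measurable functions $\lambda_r$ on $\Z_+^d\times[0,\infty)$ such that, for some constant $K$,
\[
0\le\lambda_r(x,t)\le K\br{x}^{y_r},\qquad \lambda_r(x,t)=0\ \mbox{ if }x+\zeta_r\notin\Z_+^d.
\]
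It defines the $Q$-function with $\cL_tg(x)=\sum_r\lambda_r(x,t)(g(x+\zeta_r)-g(x))$. It is \emph{homogeneous} if it does not depend on $t$.
\end{definition}

A jump vector may be repeated, so every process on $\Z_+^d$ with bounded jumps and polynomially bounded rates arises in this way. A reaction network with reactions $y_r\to y_r'$ gives the scheme $(y_r'-y_r,y_r)$. Its \emph{mass-action} kinetics is $\kappa_r\prod_jx_j!/(x_j-y_{rj})!$ for $x\ge y_r$, and zero otherwise. All the kinetics that we construct as counterexamples vanish unless $x\ge y_r$. For networks they are therefore bounded by a multiple of mass action.

From now on a scheme is fixed. For $f\in[0,\infty)^R$ put $Nf:=\sum_rf_r\zeta_r$. We say that $F\subseteq R$ \emph{produces} $i$ if $Nf\ge e_i$ for some $f\ge0$ vanishing outside $F$. In words, the reactions in $F$ can be combined so as to increase coordinate $i$ and decrease none.

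\begin{lemma}\label{farkas}
If $F$ produces $i$, then $f$ can be chosen integral. Otherwise, there is $w\in\Z_+^d$ with $w_i\ge1$ and $w\cdot\zeta_r\le0$ for all $r\in F$.
\end{lemma}
\pf This is Farkas' lemma. The data are integral, so solutions can be chosen rational and then scaled. \epf

\begin{definition}
For $\alpha\in[0,\infty)^d$ let
\begin{equation}\label{T}
T_i(\alpha):=\max_{F\ \mathrm{produces}\ i}\ \min_{r\in F}\ \alpha\cdot y_r,\qquad i=1,\dots,d,
\end{equation}
with $T_i:=0$ if no set produces $i$. The \emph{effective order} of the scheme is
\[
\omega:=\max\{\mu\ge0:\ T(\alpha)\ge\mu\alpha\mbox{ for some }\alpha\in[0,\infty)^d\setminus\{0\}\}.
\]
\end{definition}

If each $x_j$ is of size $s^{\alpha_j}$, then $s^{T_i(\alpha)}$ is the order of the highest speed at which $x_i$ can grow without using up another coordinate. The map $T$ is continuous, monotone and positively homogeneous. Hence the maximum defining $\omega$ is finite and attained.

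\begin{lemma}\label{cw}
If $\mu>\omega$, there is $\alpha\in(0,\infty)^d$ with $T_i(\alpha)<\mu\alpha_i$ for all $i$.
\end{lemma}
\pf See the appendix. \epf

A \emph{path} is a finite or infinite sequence of states in $\Z_+^d$ with $x^{n+1}=x^n+\zeta_{r_n}$. Its \emph{duration} is $\sum_n1/\br{x^n}^{y_{r_n}}$. A path without repeated states defines a homogeneous kinetics: put $\lambda_{r_n}(x^n):=\br{x^n}^{y_{r_n}}$ and let all other rates vanish. The process then follows the path, and the mean time it needs is the duration. If a path is finite or tends to infinity, its loops can be erased without increasing the duration.

For each $i$ and each $F$ producing $i$, fix an integral $f$ as in Lemma \ref{farkas}, and list the reactions in some order, each $r$ occurring $f_r$ times. We call this list a \emph{block}. Let $\ell$ bound the lengths of the finitely many blocks. Let the integer $b\ge1$ bound the absolute values of the coordinates of all $\zeta_r$, all $y_r$, and all partial sums of jump vectors along a block.

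\begin{lemma}\label{path}
Let $\alpha,\beta\in[0,\infty)^d$, $\varepsilon>0$ and $s\ge1$. Suppose that $T_i(\alpha)\ge\beta_i+\varepsilon$ for all $i$ in a set $U$, and that $x\in\Z_+^d$ satisfies $x_j\ge2b+s^{\alpha_j}$ for all $j$. Then there is a path from $x$ to some $x'\ge x$ with $x_i'\ge x_i+s^{\beta_i}$ for $i\in U$. All its states are at least $x-b\one$, and its duration is at most $2d\ell s^{-\varepsilon}$.
\end{lemma}
\pf See the appendix. \epf

\section{Explosion and nonexplosion}\label{sec:exp}

Our first condition concerns a $Q$-function on an arbitrary Borel space $S$. It is a drift condition for a vector of test functions.

\begin{condition}\label{vec}
There are a measurable map $\varphi:S\to[0,\infty)^d$ and a constant $K$ with the following properties.
\begin{itemize}
\item[(a)] For each $n$, $\sup\{q_x(t):|\varphi(x)|\le n,\ t\ge0\}<\infty$.
\item[(b)] For all $x\in S$ and $t\ge0$, there are numbers $0\le\lambda_r\le K\br{\varphi(x)}^{y_r}$ such that
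$\cL_t\varphi(x)\le\sum_r\lambda_r\zeta_r$.
\end{itemize}
\end{condition}

For $d=1$ and a single reaction with $\zeta=y=1$, this is Chen's condition, in the form of Condition 3.4 of \cite{Zhang}. In general the right hand side in (b) may have any degree. Every kinetics satisfies Condition \ref{vec} with $\varphi(x)=x$.

The second condition involves only the scheme.

\begin{condition}\label{cert}
There are a partition of $\{1,\dots,d\}$ into nonempty sets $I_1,\dots,I_L$, numbers $\alpha_i>0$, and vectors $w^i\in\Z_+^d$ with $w^i_i\ge1$, such that whenever $i\in I_k$ and $w^i\cdot\zeta_r>0$,
\begin{equation}\label{slow}
y_{rj}=0\ \mbox{ for all }j\in I_{k+1}\cup\dots\cup I_L,\qquad\mbox{and}\qquad\sum_{j\in I_k}\alpha_jy_{rj}\le\alpha_i.
\end{equation}
\end{condition}

Given these data and a number $p\ge\max_i\alpha_i$, we put
\begin{equation}\label{V}
W_i(x):=1+w^i\cdot x,\qquad V_k:=\sum_{i\in I_k}W_i^{p/\alpha_i},\qquad
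V:=V_1+\log\bigl(V_2+\log(\dots+\log V_L)\bigr).
\end{equation}
We also define
\[
\cA g(x):=\sum_{r:\,x+\zeta_r\in\Z_+^d}\br{x}^{y_r}\bigl(g(x+\zeta_r)-g(x)\bigr)^+,
\]
so that $\cL_tg\le K\cA g$ for every kinetics. Finally, a \emph{trajectory} is a locally absolutely continuous map $x:[0,\tau)\to[0,\infty)^d$, with $\tau<\infty$, such that $x'=\sum_ru_r\zeta_r$ and $0\le u_r(t)\le K\br{x(t)}^{y_r}$ almost everywhere, for some $K$.

\begin{theorem}\label{main}
For every scheme the following assertions are equivalent.
\begin{itemize}
\item[(a)] $\omega\le1$.
\item[(b)] Condition \ref{cert} holds.
\item[(c)] Every $Q$-function on a Borel space that satisfies Condition \ref{vec} is nonexplosive.
\item[(d)] Every homogeneous kinetics is nonexplosive.
\item[(e)] There is $V:\Z_+^d\to[1,\infty)$, tending to infinity, with $\cA V\le CV$.
\item[(f)] Every trajectory is bounded.
\end{itemize}
When they hold, the function in (\ref{V}) satisfies (e) for all large $p$. It is then a drift function for every kinetics.
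\end{theorem}

\pf (a)$\Rightarrow$(b). By Lemma \ref{cw}, there are $\alpha^n\in(0,\infty)^d$ with
\begin{equation}\label{approx}
T(\alpha^n)\le(1+1/n)\alpha^n.
\end{equation}
Pass to a subsequence along which every ratio $\alpha^n_i/\alpha^n_j$ converges in $[0,\infty]$. Call $i$ and $j$ equivalent if the limit lies in $(0,\infty)$. Number the classes $I_1,\dots,I_L$ so that the limit is $0$ when the class of $i$ precedes that of $j$. Choose $j_k\in I_k$, and put $\alpha_i:=\lim_n\alpha_i^n/\alpha_{j_k}^n$ for $i\in I_k$.

Fix $i\in I_k$, and let $F$ be the set of reactions for which (\ref{slow}) fails. Each $r\in F$ satisfies $\liminf_n(\alpha^n\cdot y_r)/\alpha^n_i>1$. By (\ref{T}) and (\ref{approx}), $F$ does not produce $i$. Lemma \ref{farkas} now gives $w^i$.

\smallskip
(b)$\Rightarrow$(c). Put $W_i(t):=1+w^i\cdot\varphi(X_t)$, so that $W_i(t)\ge1+\varphi_i(X_t)$. By Condition \ref{vec}(a), it suffices to show that almost surely on $\{t_\infty<\infty\}$ all the $W_i$ are bounded on $[0,t_\infty)$. We prove this for $i\in I_k$ by induction on $k$.

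Fix $n$, and let $\sigma$ be the first time $t<t_\infty$ at which $\varphi_j(X_t)>n$ for some $j\in I_1\cup\dots\cup I_{k-1}$. Here and below, $\inf\emptyset=\infty$. Put $M:=\max_{i\in I_k}W_i^{1/\alpha_i}$. By Condition \ref{vec}(b) and (\ref{slow}),
\begin{equation}\label{Wdrift}
w^i\cdot\cL_t\varphi(X_t)\le CM(t)^{\alpha_i},\qquad i\in I_k,\quad t<\sigma\wedge t_\infty,
\end{equation}
where $C$ depends on $n$. Choose $\Theta>1$ and $h>0$ with $\sum_{i\in I_k}(\Theta^{-\alpha_i}+Ch)\le1/2$. Define $\tau_0:=0$ and
\[
\tau_{l+1}:=\inf\{t\in(\tau_l,t_\infty):M(t)>\Theta M(\tau_l)\},\qquad
B_l:=\{\tau_{l+1}<\sigma,\ \tau_{l+1}\le\tau_l+h\}.
\]
On $\{\tau_l<\sigma\}$, let $\rho$ be the minimum of $\tau_{l+1}$, $\sigma$, $\tau_l+h$, and the first time $t\ge\tau_l$ with $|\varphi(X_t)|>n'$. Dynkin's formula and (\ref{Wdrift}) give
\[
\E_x[W_i(\rho)\,|\,\mathcal F_{\tau_l}]\le M(\tau_l)^{\alpha_i}+Ch\,(\Theta M(\tau_l))^{\alpha_i}.
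\]
If $\rho=\tau_{l+1}$, then $W_i(\rho)>(\Theta M(\tau_l))^{\alpha_i}$ for some $i\in I_k$. On $B_l$ we have $\rho=\tau_{l+1}$ for all large $n'$. Markov's inequality therefore yields $\PP_x(B_l\,|\,\mathcal F_{\tau_l})\le1/2$. Since $B_l\in\mathcal F_{\tau_{l+1}}$, the probability that $B_l$ occurs for all large $l$ is zero.

If $t_\infty<\infty$, $\sigma=\infty$ and $M$ is unbounded on $[0,t_\infty)$, then $B_l$ does occur for all large $l$. By the induction hypothesis, almost surely on $\{t_\infty<\infty\}$ we have $\sigma=\infty$ for some $n$. This completes the induction.

\smallskip
(b)$\Rightarrow$(e). Take $p$ at least as large as every $\alpha_i$ and every $\alpha\cdot y_r$. Put $H_0:=1$ and $H_k:=1+V_1+\dots+V_k$. For $j\in I_l$ we have $1+x_j\le W_j\le V_l^{\alpha_j/p}$. Hence, if $i\in I_k$ and $w^i\cdot\zeta_r>0$, then (\ref{slow}) gives
\[
\br{x}^{y_r}\le H_{k-1}V_k^{\alpha_i/p}.
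\]
Such a jump increases $W_i^{p/\alpha_i}$ by at most $CW_i^{p/\alpha_i-1}\le CV_k^{1-\alpha_i/p}$. The other jumps do not increase it. As $\cA$ is subadditive,
\begin{equation}\label{layer}
\cA V_k\le CH_{k-1}V_k.
\end{equation}
Let $G_L:=V_L$ and $G_k:=V_k+\log G_{k+1}$, so that $G_k\ge V_k\ge1$. We claim that $\cA G_k\le CH_{k-1}G_k$. For $k=L$ this is (\ref{layer}). If it holds for $k+1$, then by concavity
\[
\cA\log G_{k+1}\le\frac{\cA G_{k+1}}{G_{k+1}}\le CH_k\le2CH_{k-1}V_k.
\]
Together with (\ref{layer}), this proves the claim for $k$. For $k=1$ it reads $\cA V\le CV$. Also $V\to\infty$, because $W_i\ge1+x_i$.

\smallskip
(b)$\Rightarrow$(f). The same estimates hold on $[0,\infty)^d$ with $\cA g$ replaced by $\sum_r\br{x}^{y_r}(\zeta_r\cdot\nabla g)^+$. Thus $\frac{d}{dt}V(x(t))\le CV(x(t))$ along a trajectory, and Gronwall's inequality applies.

\smallskip
Clearly (c) implies (d), and (e) implies (d) by Proposition \ref{drift}. It remains to show that (d) and (f) fail if $\omega>1$. In that case take $\alpha\ne0$ with $T(\alpha)\ge\omega\alpha$, and let $U:=\{i:\alpha_i>0\}$. Choose $\theta\in(1,\omega)$, and put $\varepsilon:=(\omega-\theta)\min_{i\in U}\alpha_i$.

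Let $s_n:=2^{\theta^n}$, and start from any state with $x_j\ge2b+s_0^{\alpha_j}$ for all $j$. Apply Lemma \ref{path} successively with $\beta=\theta\alpha$ and $s=s_0,s_1,\dots$. After the application with $s_n$ we have $x_j\ge2b+s_{n+1}^{\alpha_j}$ for all $j$, so the next one is possible. The resulting path tends to infinity, and its duration is at most $2d\ell\sum_ns_n^{-\varepsilon}<\infty$. After its loops are erased, it defines a homogeneous kinetics with $\E_x[t_\infty]<\infty$. So (d) fails.

For $i\in U$, take $f^i\ge0$ with $Nf^i\ge e_i$, supported by a set attaining the maximum in (\ref{T}). Put
\[
s(t):=(1-t)^{-2/\varepsilon},\qquad x(t):=\one+\sum_{i\in U}s(t)^{\alpha_i}Nf^i,\qquad 0\le t<1.
\]
Then $x_j\ge s^{\alpha_j}$ for all $j$, and $x'=\sum_ru_r\zeta_r$ with
\begin{equation}\label{ode}
u_r=\frac2\varepsilon\sum_{i\in U}f^i_r\alpha_is^{\alpha_i+\varepsilon/2}\le Cs^{\alpha\cdot y_r-\varepsilon/2}\le Cs^{-\varepsilon/2}\prod_jx_j^{y_{rj}}.
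\end{equation}
This is an unbounded trajectory, so (f) fails. \epf

\begin{remark}\label{rem}
\emph{(a) The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) also hold for real vectors $\zeta_r$, with real $w^i$. For a mass-action process with given constants, one may therefore first replace all reactions with the same source $y$ by the single vector $\sum_{r:y_r=y}\kappa_r\zeta_r$. This takes their cancellations into account.}

\emph{(b) By (\ref{ode}), the coefficients $u_r/\prod_jx_j^{y_{rj}}$ extend continuously by zero to $t\ge1$. Hence the deterministic mass-action equations have global solutions for all continuous coefficients $\kappa_r(t)\ge0$ if and only if $\omega\le1$. For fixed constants, deterministic and stochastic regularity can disagree in both directions; see \cite{Xu}.}

\emph{(c) The linear condition that the superlinear reactions do not increase some $u\cdot x$, with $u$ positive \cite{Xu}, corresponds to $L=1$, $\alpha=\one$ and $w^i=u$. The version in \cite{Rathinam}, which first sets aside the bounded species, corresponds to $L\le2$ and $\alpha=\one$.}
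\end{remark}

\begin{corollary}\label{np}
For schemes with rational exponents, the problem of deciding whether the assertions of Theorem \ref{main} hold belongs to $\mathrm{NP}\cap\mathrm{coNP}$. When they hold, the function (\ref{V}) can be computed.
\end{corollary}
\pf Suppose that we are given the partition and, for each $i$, the set of reactions allowed to increase $w^i\cdot x$. Then Condition \ref{cert} splits into rational linear programs for the $w^i$ and for $\alpha\ge\one$. On the other hand, $\omega>1$ if and only if there are a nonempty $U$, sets $F_i$ producing $i\in U$, and $\alpha\ge0$ vanishing outside $U$, with $\alpha\cdot y_r\ge\alpha_i+1$ for $i\in U$ and $r\in F_i$. Given $U$ and the $F_i$, these are again linear programs. \epf

When nothing is consumed, the criterion is exact for each individual process. The next statement covers mass action with time-dependent coefficients bounded away from $0$ and $\infty$.

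\begin{corollary}\label{birth}
Suppose that $\zeta_r\ge0$ for all $r$. A kinetics with $\lambda_r(x,t)\ge c\br{x}^{y_r}$ for $x\ge y_r$ is nonexplosive if and only if $\omega\le1$.
\end{corollary}
\pf Let $\omega>1$, and take $\alpha,U,\varepsilon,s_n$ as in the last proof of Theorem \ref{main}. Once $x_j\ge b+s_n^{\alpha_j}$ for all $j$, each coordinate $i\in U$ increases at rate at least $cs_n^{\omega\alpha_i}$. The mean time until the same inequalities hold with $s_{n+1}$, or the process explodes, is thus at most $Cs_n^{-\varepsilon}$. These bounds are summable. \epf

As an illustration, consider the network
\[
A_1\to A_1+A_2,\qquad 2A_1\to2A_1+A_3,\qquad A_2+A_3\to A_1+A_3.
\]
Under mass action it has no linear drift function with positive coefficients, as the states $(n,0,0)$ show. Here $T(\alpha)=(\min\{\alpha_1,\alpha_2+\alpha_3\},\,\alpha_1,\,2\alpha_1)$. This map fixes $(1,1,2)$, so $\omega=1$, and $(1+x_1+x_2)^2+x_3$ is a drift function for every kinetics. Adding $A_3+A_4\to A_3+2A_4$ leaves $\omega=1$, and the drift function acquires the term $\log(1+x_4)$. If instead the third reaction is replaced by $A_2+A_3\to A_1+A_2+A_3$, then $T_1(\alpha)=\alpha_2+\alpha_3$ and $\omega=\sqrt3$. By Corollary \ref{birth}, that network is explosive for all positive rate constants.

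\section{Moments and Dynkin's formula}\label{sec:mom}

A drift function containing logarithms need not control moments. The next result says exactly when the logarithms can be avoided.

\begin{theorem}\label{mom}
The following assertions are equivalent.
\begin{itemize}
\item[(a)] $T(\alpha)\le\alpha$ for some $\alpha\in(0,\infty)^d$.
\item[(b)] Condition \ref{cert} holds with $L=1$.
\item[(c)] Every kinetics is nonexplosive, and for all $k,t>0$ the function $x\mapsto\sup_{u\le t}\E_x[|X_u|^k]$ is bounded by a polynomial.
\item[(d)] Every homogeneous kinetics is nonexplosive, and $x\mapsto\E_x[|X_1|]$ is bounded by a polynomial.
\end{itemize}
In this case, for every kinetics and every function $g$ of polynomial growth,
\begin{equation}\label{dynkin}
\E_x[g(X_t)]-g(x)=\int_0^t\E_x[\cL_ug(X_u)]du,\qquad x\in\Z_+^d,\ t\ge0.
\end{equation}
\end{theorem}

\pf Under (a), the set $\{r:\alpha\cdot y_r>\alpha_i\}$ does not produce $i$, so Lemma \ref{farkas} gives (b). Under (b), the function $V=V_1$ has polynomial growth, and it dominates a multiple of $|x|^k$ when $p$ is large. Thus (c) follows from (\ref{layer}) and Proposition \ref{drift}. Clearly (c) implies (d).

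Suppose that (a) fails. The iterates of $\alpha\mapsto\alpha\vee T(\alpha)$, started from $\one$, increase. They are unbounded, since a finite limit would satisfy (a). Fix an integer $k$. By continuity, there are $n$ and $\varepsilon>0$ such that the vectors
\[
\alpha^0:=\one,\qquad\alpha^{l+1}:=\alpha^l\vee(T(\alpha^l)-\varepsilon\one)
\]
satisfy $\max_i\alpha^n_i>k$. For an integer $s$, start from $x=(2b+s)\one$. Apply Lemma \ref{path} for $l=0,\dots,n-1$, with $\alpha=\alpha^l$, $\beta=\alpha^{l+1}$ and $U=\{i:\alpha_i^{l+1}>\alpha_i^l\}$, and erase the loops. We obtain a path from $x$ to a state $x'$ with $|x'|\ge s^k$. All coordinates along it are at least $s$, and its duration is at most $1/2$ if $s$ is large.

Do this for $k=1,2,\dots$, with $s=s_k$ increasing so fast that the paths are disjoint. Together they define one homogeneous kinetics, for which their endpoints are absorbing. By Markov's inequality, $\E_x[|X_1|]\ge s_k^k/2$ at $x=(2b+s_k)\one$. Hence (d) fails.

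Finally, under (c), the expected sum of the absolute values of the jumps of $g(X_u)$ on $[0,t]$ equals
\[
\int_0^t\E_x\Bigl[\sum_r\lambda_r(X_u,u)|g(X_u+\zeta_r)-g(X_u)|\Bigr]du<\infty.
\]
The compensation formula therefore applies to the signed sum, and gives (\ref{dynkin}). \epf

A coordinate $j$ that no set produces is bounded in terms of the initial state, by Lemma \ref{farkas}. For a fixed initial state one may thus replace $y_{rj}$ by $0$ before applying the theorem.

We next allow a guaranteed loss of particles. Let $m\ge1$. A \emph{process with deaths of order $m$} is obtained from a kinetics by adding the jumps $x\to x-e_j$, for $j=1,\dots,d$, at measurable rates between $cx_j^m$ and $Cx_j^m$. The case $m=1$ describes outflow or degradation, and $m=2$ describes logistic competition.

\begin{theorem}\label{death}
The following assertions are equivalent.
\begin{itemize}
\item[(a)] $\omega<m$.
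\item[(b)] Every process with deaths of order $m$ is nonexplosive, and $\sup_{t\ge0}\E_x[|X_t|^k]<\infty$ for all $x$ and $k>0$.
\item[(c)] Every homogeneous process with deaths of order $m$ is nonexplosive, and $\sup_{t\ge0}\E_x[|X_t|]<\infty$ for all $x$.
\end{itemize}
If $m>1$, they are also equivalent to the nonexplosion of every homogeneous process with deaths of order $m$.
\end{theorem}

\pf Assume (a). By Lemma \ref{cw}, there are $\alpha\in(0,\infty)^d$ and $\varepsilon>0$ with $0\le T_i(\alpha)\le m\alpha_i-\varepsilon$ for all $i$. By Lemma \ref{farkas}, there are $w^i\in\Z_+^d$ with $w^i_i\ge1$ such that $w^i\cdot\zeta_r>0$ implies $\alpha\cdot y_r\le m\alpha_i-\varepsilon$. For $p\ge\max_i\alpha_i$ put
\[
W_i:=1+w^i\cdot x,\qquad V:=\sum_iW_i^{p/\alpha_i},\qquad M:=V^{1/p}.
\]
The reactions that increase $W_i$ have rates at most $KM^{m\alpha_i-\varepsilon}$. A death in a coordinate $j$ with $w^i_j\ge1$ decreases $W_i^{p/\alpha_i}$ by at least $W_i^{p/\alpha_i-1}$. The total rate of these deaths is at least $cW_i^m-C$. Therefore
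\[
\cL_tV\le\sum_iW_i^{p/\alpha_i-1}\bigl(CM^{m\alpha_i-\varepsilon}-cW_i^m\bigr).
\]
If the $i$th term is positive, then $W_i\le CM^{\alpha_i-\varepsilon/m}$, and the term is at most $CM^{p-p\varepsilon/(m\alpha_i)+m\alpha_i}$. For large $p$ this is at most $CM^{p-1}$. On the other hand, some $i$ satisfies $W_i^{p/\alpha_i}\ge V/d$. When $M$ is large, its term is at most $-cM^{p+(m-1)\alpha_i}\le-cM^p$. Hence, for each large $p$,
\begin{equation}\label{geo}
\cL_tV\le C-cV.
\end{equation}
Now (b) follows from Proposition \ref{drift}, and (b) implies (c). The remaining implications follow from Lemma \ref{counter} in the appendix. \epf

In the homogeneous case, the state $0$ can be reached from every state, so finite sets are petite. When $\omega<m$, inequality (\ref{geo}) thus also gives exponential ergodicity, by Theorem 6.1 of \cite{MT}. For example, Schl\"ogl's second model on finitely many sites \cite{Chen04} has deaths of order $m=3$, and its births and migrations form a scheme with $\omega=2$.

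\section{Prescribed rate constants}\label{sec:und}

It is natural to ask for a test that is exact for each mass-action process separately. A network has \emph{second order} if $|y_r|\le2$ for all $r$. This is the lowest order at which explosion can occur. Stochastic networks are known to simulate Turing machines with a small probability of error \cite{SCWB}. For explosion we need a reduction without error.

\begin{theorem}\label{undec}
The set of nonexplosive second order mass-action networks with positive integer rate constants is not recursively enumerable. This remains true if all jump vectors are of the form $\pm e_j$. In particular, nonexplosion is undecidable, and no class of algorithmically checkable certificates covers all the nonexplosive networks.
\end{theorem}

\pf By Matiyasevich's theorem \cite{Mat}, the set of integer polynomials $P(a_1,\dots,a_n)$ without a zero in $\Z_+^n$ is not recursively enumerable. Given $P$, put $a_0:=1$ and write, for some $k\ge1$,
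\[
D(a):=1-2P(a)^2=\sum_{|u|=k}c_ua^u,\qquad c_u\in\Z.
\]
Here $u$ is a word in the letters $0,\dots,n$, its length is $|u|$, and $a^u:=\prod_la_{u_l}$. Take species $A_1,\dots,A_n$ and $Y_u$ for $|u|\le k$, and write $Z$ for $Y_\emptyset$. For $|u|<k$ and $1\le i\le n$, include the reactions
\[
Y_u\to Y_u+Y_{u0},\qquad A_i+Y_u\to A_i+Y_u+Y_{ui}
\]
with constant $1$. For $|u|=k$, include $Y_u+Z\to Y_u+2Z$ if $c_u>0$, and $Y_u+Z\to Y_u$ if $c_u<0$, with constant $|c_u|$. The counts $a_i$ of the $A_i$ never change. We show that the process is explosive if and only if $P$ has a zero.

Represent the number of firings of each reaction as $\Pi(v)$, where $v$ is its integrated rate and the $\Pi$ are independent unit Poisson processes \cite[Chapter 6]{EK}. For $\delta\in(0,1)$ and an integer $M\ge1$, let $\Omega_M$ be the event that $|\Pi(v)-v|\le\delta(v+M)$ for all $v\ge0$ and all reactions. By the strong law of large numbers, $\PP(\Omega_M)\uparrow1$. Denote counts by the names of the species, and put
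\[
\Lambda_0:=Z,\qquad\Lambda_{l+1}(t):=M+\int_0^t\Lambda_l,\qquad\Delta:=\max_{u\ne\emptyset}|Y_u(0)-a^uM|.
\]
Let $\eta_u:=|Y_u-a^u\Lambda_{|u|}|$, so that $\eta_\emptyset=0$. On $\Omega_M$, for $t<t_\infty$ and $0\le i\le n$,
\[
\eta_{ui}(t)\le\Delta+\delta\Bigl(M+a_i\int_0^tY_u\Bigr)+a_i\int_0^t\eta_u.
\]
By induction, $\eta_u\le C(\delta\Lambda_{|u|}+\Delta(1+t)^{|u|})$. Inserting this in the representation of $Z$ gives
\begin{equation}\label{Z}
\Bigl|Z(t)-Z(0)-D(a)\int_0^tZ\Lambda_k\Bigr|\le C\delta J(t)+C\Delta(1+t)^k\int_0^tZ,\qquad J(t):=M+\int_0^tZ\Lambda_k.
\end{equation}
Here $C$ depends only on the network and on $a$. Fix $\delta$ with $C\delta\le1/2$.

Suppose that $P$ has no zero. Then $D(a)\le-1$ for every initial state. On $\Omega_M\cap\{t_\infty<\infty\}$, inequality (\ref{Z}) gives
\[
Z(t)\le Z(0)+M/2+C\Delta(1+t_\infty)^k\int_0^tZ.
\]
By Gronwall's inequality, $Z$ is bounded on $[0,t_\infty)$. So are all the $\Lambda_l$ and $Y_u$, and hence only finitely many reactions fire, a contradiction. Letting $M\to\infty$ shows that the process is nonexplosive.

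Suppose that $P(a)=0$. Choose $M$ with $\PP(\Omega_M)>0$, and start with $Y_u(0)=a^uM$ for all $u$. Then $D(a)=1$ and $\Delta=0$, so (\ref{Z}) gives $Z\ge J/2$ on $\Omega_M$. Put
\[
\Psi:=J\Lambda_1\cdots\Lambda_k,\qquad\rho:=\max\{J/\Lambda_1,\ \Lambda_1/\Lambda_2,\ \dots,\ \Lambda_{k-1}/\Lambda_k,\ \Lambda_k\}\ge1.
\]
Then $(\log\Psi)'\ge\rho/2$, and each factor of $\Psi$ is at most $\rho^{k+1}$. Hence $\Psi'\ge\frac12\Psi^{1+1/(k+1)^2}$ almost everywhere on $[0,t_\infty)$. This forces $t_\infty<\infty$ on $\Omega_M$. \epf

\section{Conclusion}\label{sec:con}

As regards explosion and stabilization by deaths, the worst process compatible with a scheme behaves like a one-dimensional birth process with rate $x^\omega$. The test $\omega\le1$ is necessary and sufficient, can be carried out by linear programming, and supplies the drift function. For individual processes with polynomial rates, no such test exists. We have not treated deaths whose order varies from one coordinate to another, nor explosion from a prescribed small initial state.

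\appendix
\section{Appendix}

\par\noindent\textit{Proof of Lemma \ref{cw}.} Put $\alpha^0:=0$ and $\alpha^{n+1}:=\one+T(\alpha^n)/\mu$. This sequence increases, so $\alpha^n\le\one+T(\alpha^n)/\mu$. If it were unbounded, a limit point $\beta$ of $\alpha^n/|\alpha^n|$ would satisfy $T(\beta)\ge\mu\beta$, contrary to $\mu>\omega$. Hence it converges to a solution of $\alpha=\one+T(\alpha)/\mu$, which has the required property. \epf

\par\noindent\textit{Proof of Lemma \ref{path}.} For each $i\in U$ in turn, take a set attaining the maximum in (\ref{T}), and run its block $\lceil s^{\beta_i}\rceil\le2s^{\beta_i}$ times. Each completed block adds at least $e_i$, so all states are at least $x-b\one$. At such a state $z$, every reaction $r$ of the block satisfies $\br{z}^{y_r}\ge s^{\alpha\cdot y_r}\ge s^{\beta_i+\varepsilon}$. The bound on the duration follows. \epf

\begin{lemma}\label{counter}
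Let $\omega\ge m\ge1$. There is a homogeneous kinetics with the following property, once deaths at the rates $x_j^m$ are added. If $m>1$, the process is explosive. If $m=1$, it is explosive or has $\sup_t\E_x[|X_t|]=\infty$ for some $x$.
\end{lemma}

\pf We first construct a process whose rates depend on time and on the past, and then remove this dependence.

\smallskip
\emph{Step 1: the auxiliary process.} Take $\alpha\ne0$ with $T(\alpha)\ge m\alpha$. Let $U:=\{i:\alpha_i>0\}$ and $a:=\min_{i\in U}\alpha_i$. For $i\in U$, fix a block producing $i$ whose reactions satisfy $\alpha\cdot y_r\ge m\alpha_i$. Put
\[
B:=2db+1,\qquad C_0:=2+3B,\qquad\gamma:=(dC_0^m+1)/a.
\]
Choose $K$ with
\begin{equation}\label{K}
K(1-e^{-1/\ell})\ge C_0^m(e-1)+\gamma\max_i\alpha_i.
\end{equation}
Let $s$ solve $s'=\gamma s^{1+(m-1)a}$, with $s(0)=s_0\ge1$, on its maximal interval $[0,\tau)$. Thus $\tau<\infty$ if and only if $m>1$. Put $h_j:=s^{\alpha_j}$, so that $h_j=1$ for $j\notin U$.

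Start at a state $x^0$ with $x^0_j>C_0h_j(0)$ for all $j$. For $i\in U$, let $M_i$ be a Poisson process with intensity $Kh_i^m$. At each of its points we perform the next reaction of the $i$th block, repeating the block cyclically. Put $M_j:=0$ for $j\notin U$. Deaths in coordinate $j$ are generated by a unit Poisson random measure on $[0,\infty)^2$: an atom $(t,z)$ causes a death if $z\le X_j(t-)^m$. All these Poisson objects are independent.

Let $\sigma:=\inf\{t<\tau:X_j(t)<b+h_j(t)\mbox{ for some }j\}$. After $\sigma$, only deaths take place. Up to $\sigma$, the reactions of the $i$th block satisfy $\br{X(t-)}^{y_r}\ge h_i^m$. Hence the intensity $\rho_r(t)$ of reaction $r$ is at most $dK\br{X(t-)}^{y_r}$, and it vanishes unless $X(t-)\ge b\one$.

\smallskip
\emph{Step 2: a survival estimate.} We claim that for large $s_0$,
\begin{equation}\label{surv}
\PP(\sigma>t)\ge\tfrac12e^{-dC_0^mt},\qquad t<\tau.
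\end{equation}
Let $D_j$ count the atoms with $z\le(C_0h_j)^m$, and put $Y_j:=M_j/\ell-D_j-h_j$. Suppose that $\sigma<\tau$, so that $X_j(\sigma)\le b+h_j(\sigma)$ for some $j$. Let $u:=\sup\{t\le\sigma:X_j(t)>C_0h_j(t)\}$. Then $X_j(u)\ge C_0h_j(u)-b$, and every death in coordinate $j$ during $(u,\sigma]$ is counted by $D_j$.

Completed blocks decrease no coordinate, and each completed $j$th block adds at least $e_j$. An incomplete block changes a coordinate by at most $b$. Therefore
\[
X_j(\sigma)\ge X_j(u)+\frac{M_j(\sigma)-M_j(u)}{\ell}-B-\bigl(D_j(\sigma)-D_j(u)\bigr).
\]
Since $C_0h_j\ge2h_j+3B$ and $B\ge b$, it follows that
\begin{equation}\label{drop}
Y_j(\sigma)-Y_j(u)\le-h_j(u).
\end{equation}

For $j\notin U$, this requires a point of $D_j$ in $[0,\sigma]$. With probability at least $e^{-dC_0^mt}$, none of these processes has a point in $[0,t]$.

For $j\in U$, use the clock $v=\int_0^th_j^m$. In this clock $M_j$ and $D_j$ have the constant rates $K$ and $C_0^m$. As $\gamma\alpha_jh_j\le h_j'\le\gamma\alpha_jh_j^m$, we have
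\[
\frac{dh_j}{dv}\le\gamma\alpha_j,\qquad h_j\ge z(v):=(s_0^{m\alpha_j}+m\gamma\alpha_jv)^{1/m}.
\]
Thus the increments of $Y_j$ dominate those of the L\'evy process $\xi(v):=M_j/\ell-D_j-\gamma\alpha_jv$. By (\ref{K}), $e^{-\xi}$ is a supermartingale. If (\ref{drop}) holds and the clock at time $u$ lies in $[n,n+1)$, then
\[
\sup_{n\le v\le n+1}(\xi(v)-\xi(n))\ge z(n)/2\qquad\mbox{or}\qquad\inf_{v\ge n}(\xi(v)-\xi(n))\le-z(n)/2.
\]
The supremum is bounded by a Poisson variable with mean $K$, so the first event has probability at most $e^{K(e-1)-z(n)/2}$. The second has probability at most $e^{-z(n)/2}$, by the maximal inequality. For large $s_0$, the sum of these bounds over $n\ge0$ and $j\in U$ is at most $1/2$. These events are independent of the $D_j$ with $j\notin U$. This proves (\ref{surv}).

Put $\pi(x):=\E\int_0^{t_\infty}e^{-t}I\{X(t)=x\}dt$. If $m>1$, then by (\ref{surv}) the process explodes at $\tau$ with positive probability, so $\sum_x\pi(x)<1$. If $m=1$, then $\E|X(t)|\ge\frac12e^{(\gamma a-dC_0)t}=\frac12e^t$, so $\sum_x|x|\pi(x)=\infty$.

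\smallskip
\emph{Step 3: a homogeneous kinetics.} Define
\[
\lambda_r(x):=\frac1{\pi(x)}\,\E\int_0^{t_\infty}e^{-t}I\{X(t)=x\}\rho_r(t)dt
\]
if $\pi(x)>0$, and $\lambda_r(x):=0$ otherwise. By Step 1, this is a homogeneous kinetics. Let $q$ be its $Q$-function with the deaths added.

The process $e^{-t}I\{X(t)=x\}$ tends to $0$ as $t\uparrow t_\infty$, because $|X(t)|\to\infty$ at an explosion. Only finitely many states lead to $x$ in one jump, and the intensities there and at $x$ are bounded. The compensation formula therefore gives
\[
(1+q_x)\pi(x)=I\{x=x^0\}+\sum_{x'\ne x}\pi(x')q(\{x\}|x').
\]
The resolvent $\hat\pi$ of the minimal $q$-process started at $x^0$, at parameter $1$, is the minimal nonnegative solution of this system; see \cite[Chapter 2]{Anderson}. Hence $\hat\pi\le\pi$.

If $m>1$, then $\sum_x\hat\pi(x)<1$, and the $q$-process is explosive. If $m=1$ and the $q$-process is nonexplosive, then $\sum_x\hat\pi(x)=1\ge\sum_x\pi(x)$, so $\hat\pi=\pi$. In that case $\int_0^\infty e^{-t}\E_{x^0}[|X_t|]dt=\infty$ for the $q$-process. \epf

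\end{document}
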